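# Short proofs of Sombra's theorems on toric successive minima and heights of isolated zeros

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sombra computed the successive minima of a projective toric variety and deduced an arithmetic Kushnirenko inequality. We prove both theorems in full generality by elementary arguments. The first follows directly from the binomial equations of the variety, with no decomposition into torus orbits. The second follows from counting digit expansions, with no heights of varieties and no arithmetic intersection theory.

## 1. Introduction

### The two theorems

Let $K$ be a number field of degree $d$. For each place $v$, let $|\cdot|_v$ extend a standard absolute value of $\mathbb Q$, and put $d_v=[K_v:\mathbb Q_v]$. The height of a projective point $x=(x_a)_a$ with coordinates in $K$ is

$$
h(x)=\sum_{v\mid\infty}\frac{d_v}{d}\log\Big(\sum_a|x_a|_v^2\Big)^{1/2}+\sum_{v\nmid\infty}\frac{d_v}{d}\log\max_a|x_a|_v .
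$$

This height, like those below, does not change when $K$ is enlarged.

Let $A\subset\mathbb Z^n$ be finite and nonempty, with convex hull $Q_A$ of dimension $r$. The toric variety $X_A\subset\mathbb P^{|A|-1}(\overline{\mathbb Q})$ is the Zariski closure of the set of points $(t^a)_{a\in A}$ with $t\in(\overline{\mathbb Q}^{\times})^n$. It has dimension $r$. Its successive minima are

$$
\mu_i(X_A)=\sup_W\ \inf_{x\in X_A\setminus W}h(x),\qquad 1\le i\le r+1,
$$

where $W$ runs over the closed subsets of $X_A$ of dimension at most $r-i$, and $\dim\emptyset=-1$. Requiring dimension exactly $r-i$ gives the same number, because enlarging $W$ cannot lower the infimum. Put

$$
N_A(k)=\min\{\,|A\cap F| : F\text{ is a face of }Q_A\text{ of dimension }k\,\}.
$$

The main theorem of [So] is the following.

**Theorem 1** ([So, Théorème 0.1]). *For $1\le i\le r+1$,*

$$
\mu_i(X_A)=\tfrac12\log N_A(r-i+1).
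$$

Its principal application concerns polynomial systems. For a lattice polytope $Q\subset\mathbb R^n$, a point $\xi\in(K^\times)^n$ and a nonzero Laurent polynomial $f$ over $K$, put

$$
h_Q(\xi)=\sum_v\frac{d_v}{d}\log\max_{a\in Q\cap\mathbb Z^n}|\xi^a|_v,
\qquad
h_1(f)=\sum_v\frac{d_v}{d}\log\|f\|_v .
$$

Here $\|f\|_v$ is the sum of the absolute values of the coefficients if $v\mid\infty$, and their maximum otherwise.

**Theorem 2** ([So, Théorèmes 0.3 and 4.4]). *Let $f_1,\dots,f_n\in K[x_1^{\pm1},\dots,x_n^{\pm1}]$ be nonzero and supported in $Q$. Let $Z$ be the set of their isolated common zeros in $(\overline{\mathbb Q}^{\times})^n$. For $\xi\in Z$, let $\ell(\xi)$ be the dimension over $\overline{\mathbb Q}$ of the localization of $\overline{\mathbb Q}[x^{\pm1}]/(f_1,\dots,f_n)$ at $\xi$. Then*

$$
\sum_{\xi\in Z}\ell(\xi)\,h_Q(\xi)\le n!\operatorname{vol}_n(Q)\sum_{i=1}^n h_1(f_i).
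$$

Components of positive dimension are allowed. For integer coefficients one has $h_1(f_i)\le\log\|f_i\|_1$, where $\|\cdot\|_1$ is the usual $\ell^1$ norm. This gives the form stated in [So, Théorème 0.3].

### Previous proofs

Sombra's proof of Theorem 1 first computes the minima of a subtorus, using the arithmetic–geometric mean inequality and torsion points. It then quotes the correspondence between torus orbits and faces [GKZ, Ch. 5, Prop. 1.9], and assembles the orbits through a lemma on the successive minima of a finite covering [So, Lemme 2.2]. Burgos Gil, Philippon and Sombra [BPS] generalized the formula to toric metrized divisors, using convex analysis and adelic roof functions.

Sombra's proof of Theorem 2 combines Theorem 1, Zhang's theorem on successive minima [Zh] and Philippon's arithmetic Bézout theorem [Ph]. It also needs a comparison of intersection multiplicities, and an isogeny argument when the lattice points of $Q$ do not affinely generate $\mathbb Z^n$. Maillot [Mai, Cor. 8.2.3] had earlier obtained a bound with an additional constant depending on the polytope. Martínez and Sombra [MS] proved a more general bound, with mixed volumes and mixed integrals. Both of these works use arithmetic intersection theory on toric varieties.

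### What is new

The statements are Sombra's. The contribution is the two proofs, which are independent of each other and quote no result from the papers above.

* **Theorem 1.** The orbit–face correspondence and the covering lemma both disappear. We write down an optimal exceptional set $W$, namely the points with too few nonzero coordinates, and bound its dimension by taking a barycentre. The use of the mean inequality and of roots of unity is retained from Sombra.
* **Theorem 2.** Zhang's theorem, the arithmetic Bézout theorem, Chow forms and intersection cycles are replaced by one count of lattice points. No case distinction on $Q$ is needed. The only inputs beyond basic algebra and number theory are Hadamard's inequality and the two textbook facts stated in §3.1.

Several ingredients have precedents. Binomials and one-parameter limits are standard toric tools, and the link between binomials and facial supports appears, for example, in the appendix of [GMS]. Comparing products of powers of the equations with the number of available monomials goes back to Perron, and underlies Wooley's elementary Bézout bound [Wo]. Heights as growth rates of sets of digit expansions appear in [BV] and in the algebraic Yuzvinski formula. Filtrations by order of vanishing, as in Step 3 below, are familiar from [CZ].

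## 2. Proof of Theorem 1

Write $X=X_A$, $k=r-i+1$ and $\nu=N_A(k)$. We use two observations.

**(H)** *A point with exactly $s$ nonzero coordinates has height at least $\frac12\log s$. Equality holds if those coordinates are roots of unity.*

Indeed, scale the nonzero coordinates over $\overline{\mathbb Q}$ so that their product is $1$. Then at every place $\max_a|x_a|_v\ge1$, and $\sum_a|x_a|_v^2\ge s$ by the arithmetic–geometric mean inequality. The equality case is immediate from the definition of $h$.

**(B)** *If $a_1+\dots+a_p=b_1+\dots+b_p$ with all $a_j,b_j\in A$, then $x_{a_1}\cdots x_{a_p}=x_{b_1}\cdots x_{b_p}$ on $X$.*

Indeed, this holds at every point $(t^a)_a$.

### Lower bound

Let $W\subset X$ be the closed set of points with fewer than $\nu$ nonzero coordinates. By (H), we have $h\ge\frac12\log\nu$ outside $W$. So it suffices to prove $\dim W<k$.

Suppose that $W$ has an irreducible component $Y$ of dimension at least $k$. Let $S$ be the set of $a\in A$ such that $x_a$ is not identically zero on $Y$. Since $Y$ is irreducible, $|S|<\nu$.

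Fix $a_0\in S$. The ratios $x_a/x_{a_0}$ with $a\in S$ generate the function field of $Y$, so some $k$ of them are algebraically independent. The corresponding vectors $a-a_0$ are linearly independent, since by (B) an integer relation between them would give a multiplicative relation between the ratios.

Let $b$ be the barycentre of $S$, and let $F$ be the face of $Q_A$ containing $b$ in its relative interior. Then $S\subset F$. Hence $\dim F\ge k$, and so $|A\cap F|\ge\nu$.

The point $b$ is a convex combination of all the points of $A\cap F$ with positive rational weights. To see this, let $c$ be the barycentre of $A\cap F$. For small rational $\varepsilon>0$, the point $b'=b+\varepsilon(b-c)$ is a rational point of $F$, hence a rational convex combination of $A\cap F$, and $b=(b'+\varepsilon c)/(1+\varepsilon)$.

Clear denominators in the two expressions for $b$. By (B),

$$
\prod_{a\in A\cap F}x_a^{p_a}=\prod_{a\in S}x_a^{q}\quad\text{on }X,
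$$

with all exponents positive. The right side is not identically zero on $Y$. Therefore $A\cap F\subset S$, which contradicts $|S|<\nu$.

### Upper bound

Choose a face $F$ of dimension $k$ with $|A\cap F|=\nu$. Choose an affine function $u$ with integer coefficients that vanishes on $F$ and is positive on $Q_A\setminus F$. For $t\in(\overline{\mathbb Q}^{\times})^n$, the point $(z^{u(a)}t^a)_a$ lies in $X$ for all $z\ne0$, hence also for $z=0$. Thus $X$ contains the point $y(t)$ whose coordinates are $t^a$ for $a\in F$ and $0$ for $a\notin F$.

Now let $W\subset X$ be any closed set of dimension less than $k$. Choose affinely independent $a_0,\dots,a_k\in A\cap F$. On $W\cap\{x_{a_0}\neq0\}$, the $k$ functions $x_{a_j}/x_{a_0}$ satisfy a nonzero polynomial relation $P$. (If $k=0$, then $W$ is empty and we take $P=1$.)

The Laurent polynomial $P(t^{a_1-a_0},\dots,t^{a_k-a_0})$ is nonzero. As there are infinitely many roots of unity, it is nonzero at some tuple $t$ of roots of unity. Then $y(t)\notin W$, and $h(y(t))=\frac12\log\nu$ by (H). $\square$

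## 3. Proof of Theorem 2

We construct a "base" $g$ and a set of "digits" $C$ whose size measures the total height of the zeros. The expansions $\sum c_{j,\beta}\,g^jf_1^{\beta_1}\cdots f_n^{\beta_n}$ with digits in $C$ turn out to be pairwise distinct. They are also lattice points in a region whose size is controlled by $Q$ and the heights $h_1(f_i)$. Comparing the two counts gives the theorem.

Write $\mathcal O$ for the ring of integers of $K$, and put $f^\beta=f_1^{\beta_1}\cdots f_n^{\beta_n}$ and $|\beta|=\sum_i\beta_i$ for $\beta\in\mathbb N^n$. The norms $\|\cdot\|_v$ are submultiplicative, so $h_1(fg)\le h_1(f)+h_1(g)$. Also $h_1\ge0$, by the product formula applied to a nonzero coefficient.

### 3.1. Tools

We use two textbook facts.

**Quasi-regularity** ([Mat, Theorems 16.2, 17.4 and 17.8]). Suppose that $f_1,\dots,f_n$ generate an ideal $I$ primary to the maximal ideal in a regular local ring of dimension $n$. If $\sum_{|\beta|=q}p_\beta f^\beta\in I^{q+1}$, then every $p_\beta$ lies in $I$.

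**Minkowski's theorem** ([Ne, Ch. I, Theorem 5.3]). There is a constant $c_K$ with the following property. Let $\mathfrak b$ be a nonzero fractional ideal, and let the numbers $\rho_v>0$ satisfy $\prod_{v\mid\infty}\rho_v^{d_v}=N\mathfrak b$. Then some nonzero $\lambda\in\mathfrak b$ satisfies $|\lambda|_v\le c_K\rho_v$ for all $v\mid\infty$.

The second fact serves only to clear denominators.

**Lemma 3.** *Every nonzero $f\in K[x^{\pm1}]$ has a nonzero scalar multiple $F\in\mathcal O[x^{\pm1}]$ with $\|F\|_v\le c_Ke^{h_1(f)}$ for all $v\mid\infty$.*

*Proof.* Let $\mathfrak b$ be the inverse of the fractional ideal generated by the coefficients of $f$. Then $N\mathfrak b=\prod_{v\nmid\infty}\|f\|_v^{d_v}$. Apply Minkowski's theorem with $\rho_v=e^{h_1(f)}/\|f\|_v$, and put $F=\lambda f$. $\square$

**Lemma 4.** *Let $U\subset\mathbb Z^D$ be finite. There is a linearly independent subset $B\subset U$ such that the sums $u_1+\dots+u_T$ with all $u_j\in U$ take at most*

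$$
(2T+1)^D\prod_{b\in B}\|b\|
$$

*values, where $\|\cdot\|$ is Euclidean length.*

*Proof.* Some coordinate projection maps the span of $U$ isomorphically onto a coordinate subspace. It increases neither $D$ nor lengths, so we may assume that $U$ spans $\mathbb R^D$.

Choose a basis $B\subset U$ with $|\det B|$ maximal. By Cramer's rule, each element of $U$ has coordinates in $[-1,1]$ in this basis. Each sum therefore has coordinates in $[-T,T]$. A coset of $\mathbb ZB$ in $\mathbb Z^D$ contains at most $(2T+1)^D$ such points. The number of cosets is $|\det B|$, which is at most $\prod_{b\in B}\|b\|$ by Hadamard's inequality. $\square$

### 3.2. The count

We may assume that $Z\neq\emptyset$. After enlarging $K$, we may assume that $Z\subset(K^\times)^n$. After dividing all the $f_i$ by one monomial and translating $Q$, we may assume that $0\in Q$; by the product formula this does not change $h_Q$. Put

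$$
H=\sum_{\xi\in Z}\ell(\xi)h_Q(\xi),\qquad \eta=\sum_{i=1}^nh_1(f_i).
$$

Let $\Lambda=K[x^{\pm1}]$ and $I=(f_1,\dots,f_n)$. Write $\Lambda_\xi$ for the local ring at $\xi$, and set

$$
R=\prod_{\xi\in Z}\Lambda_\xi/I\Lambda_\xi .
$$

The map $\Lambda\to R$ is surjective by the Chinese remainder theorem. The factor indexed by $\xi$ has dimension $\ell(\xi)$ over $K$. Multiplication by $p\in\Lambda$ acts on it as $p(\xi)$ plus a nilpotent operator.

#### Step 1. The base and the digits

*There is a constant $\gamma\geq 0$ such that, for infinitely many integers $m\ge1$, there are $g\in\mathbb Z[x^{\pm1}]$ and a finite set $C\subset\mathcal O[x^{\pm1}]$ with these properties:*

* **(a)** *$g$ is supported in $mQ$, and $\log\|g\|_1\le\gamma$;*
* **(b)** *$\log|C|\ge d(mH-\gamma)$;*
* **(c)** *for each $J$, the image in $R$ of $c_0+c_1g+\dots+c_Jg^J$ determines the digits $c_0,\dots,c_J\in C$.*

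Fix a $K$-basis of $R$. Choose a finite set of places $S$, containing the archimedean ones, such that the matrices of multiplication by $x_1^{\pm1},\dots,x_n^{\pm1}$ have entries in the ring $\mathcal O_S$ of $S$-integers. Their eigenvalues $\xi_i^{\pm1}$ then lie in $\mathcal O_S$, so only places in $S$ contribute to $H$. Let $M\subset R$ be the $\mathcal O_S$-span of the basis. It is stable under multiplication by $\mathbb Z[x^{\pm1}]$.

Write $Q\cap\mathbb Z^n=\{a_0,\dots,a_N\}$. For each pair $(\xi,v)\in Z\times S$, choose $a^*$ among the $a_j$ to maximize $|\xi^{a^*}|_v$, and consider

$$
\sum_{j=0}^N\xi^{m(a_j-a^*)}y^j\in K_v[y].
$$

Its coefficients lie in the compact unit ball of $K_v$, and one of them equals $1$ for every $m$. Restrict $m$ to an infinite set along which these finitely many sequences of polynomials all converge. The limits are nonzero, so some positive integer $t$ is a root of none of them. Put

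$$
g=\sum_{j=0}^Nt^jx^{ma_j}.
$$

Then $g$ is supported in $mQ$, and $\|g\|_1$ is independent of $m$. For large $m$ in our set and all $(\xi,v)\in Z\times S$, we have $g(\xi)\ne0$ and

$$
\log|g(\xi)|_v=m\log\max_j|\xi^{a_j}|_v+O(1).
$$

In particular, $g$ is a unit of $R$. Multiplication by $g$ has determinant $\delta=\prod_\xi g(\xi)^{\ell(\xi)}$. The product formula gives

$$
[M:gM]=[\mathcal O_S:\delta\mathcal O_S]=\prod_{v\in S}|\delta|_v^{d_v}=e^{dmH+O(1)}.
$$

Let $C\subset\Lambda$ be a lift of a set of representatives of $M/gM$. Then (a) and (b) hold for a suitable $\gamma$. For (c), reduction modulo $gM$ determines $c_0$; subtract $c_0$, divide by $g$, and repeat. Finally, multiply $C$ by a common denominator so that $C\subset\mathcal O[x^{\pm1}]$. This preserves (b) and (c).

#### Step 2. The expansions are distinct

Fix $m$, $g$ and $C$ as in Step 1. For each $\beta\in\mathbb N^n$, let $F_\beta$ be the scalar multiple of $f^\beta$ given by Lemma 3. For a large integer $k$, put

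$$
\Sigma=\{(j,\beta)\in\mathbb N\times\mathbb N^n: mj+|\beta|\le k\},
\qquad
T=|\Sigma|\sim\frac{k^{n+1}}{m\,(n+1)!}.
$$

*The $|C|^T$ expansions*

$$
\sum_{(j,\beta)\in\Sigma}c_{j,\beta}\,g^jF_\beta,\qquad c_{j,\beta}\in C,\tag{1}
$$

*are pairwise distinct Laurent polynomials.*

Suppose that two different families of digits $c,c'$ give the same sum. Then $\sum_\beta p_\beta F_\beta=0$, where $p_\beta=\sum_j(c_{j,\beta}-c'_{j,\beta})g^j$. Let $q$ be the least value of $|\beta|$ at which some digit differs. Then

$$
\sum_{|\beta|=q}p_\beta F_\beta\in I^{q+1}.
$$

Each $\xi\in Z$ is isolated, so quasi-regularity applies in $\Lambda_\xi$. It shows that $p_\beta$ has image zero in $R$ whenever $|\beta|=q$. By (c), all digits with $|\beta|=q$ agree, a contradiction.

#### Step 3. An upper bound for the number of expansions

In this step, implied constants may depend on everything fixed so far, including $m$ and $C$, but not on $k$.

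Choose a nonempty finite set $E\subset\mathbb Z^n$ containing the supports of all the digits. Let $L(s)$ be the number of lattice points in $E+sQ$. Then

$$
L(s)=\operatorname{vol}_n(Q)\,s^n+o(s^n).\tag{2}
$$

This also holds when $\dim Q<n$.

Let $U$ be the set of terms $u=c\,g^jF_\beta$ with $c\in C$ and $(j,\beta)\in\Sigma$. Fix one such representation of each $u$, and write $\beta(u)$ for its exponent. Since $0\in Q$, every term is supported in $E+kQ$. A fixed $\mathbb Z$-basis of $\mathcal O$ therefore identifies $U$ with a subset of $\mathbb Z^{dL(k)}$.

The Euclidean length of $u$ is at most a constant times $\max_{v\mid\infty}\|u\|_v$. By (a), Lemma 3 and $j\le k/m$, each nonzero $u\in U$ satisfies

$$
\log\|u\|\le\frac{\gamma k}{m}+\sum_{i=1}^n\beta_i(u)\,h_1(f_i)+O(1).\tag{3}
$$

Let $B\subset U$ be given by Lemma 4, so that $|B|\le dL(k)$. For $1\le q\le k$, take the elements $b\in B$ with $\beta_i(b)\ge q$ and divide them by $f_i^q$. The quotients are $\mathbb Q$-linearly independent elements of $\Lambda$ supported in $E+(k-q)Q$. So there are at most $dL(k-q)$ of them. Summing over $q$ gives

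$$
\sum_{b\in B}\beta_i(b)\le d\sum_{s=0}^{k-1}L(s)\qquad(1\le i\le n).\tag{4}
$$

Each expansion (1) is a sum of $T$ elements of $U$. Step 2, Lemma 4, (3) and (4) now give

$$
T\log|C|\le dL(k)\Big(\frac{\gamma k}{m}+O(\log k)\Big)+d\,\eta\sum_{s=0}^{k-1}L(s).
$$

Divide by $dk^{n+1}$ and let $k\to\infty$. By (b) and (2),

$$
\frac{H-\gamma/m}{(n+1)!}\le\operatorname{vol}_n(Q)\Big(\frac{\gamma}{m}+\frac{\eta}{n+1}\Big).
$$

The constant $\gamma$ does not depend on $m$. Letting $m\to\infty$ gives $H\le n!\operatorname{vol}_n(Q)\,\eta$. $\square$

**Scope.** Theorems 1 and 2 are proved here with the hypotheses and constants of [So]. We make no claim about the further generalizations in [BPS] and [MS].
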